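\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
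\newcommand{\bfS}{\mathbf S}
\newcommand{\bfW}{\mathbf W}
\newcommand{\bfm}{\mathbf m}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calX}{\mathcal X}

\title{Highest derivatives and the local Ginzburg--Soudry identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J_s$ be the twisted Jacquet module, in the sense of Ginzburg and Soudry, of a representation of a split $p$-adic classical group induced from a Speh representation. It is a module over a product $G\times H$ of classical groups. Hou proved that, for $\sigma$ of finite length and $q_F^{-s}$ outside a finite set, the coinvariants $(J_s\otimes\sigma)_G$ are induced from a shorter Speh representation and a conjugate of $\sigma$. We give a short proof of this theorem, with the same exceptional set. The proof rests on one recursion. Deleting a Jordan block of maximal size from the nilpotent operator that defines a twisted Jacquet module shortens the Speh representation by one. This recursion handles the open orbit and the boundary orbits alike. It follows from the formula for the highest derivative, and no wavefront sets or comparison theorems for degenerate Whittaker models are needed.
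\end{abstract}

\section{Introduction}

The generalized doubling method of Cai, Friedberg, Ginzburg and Kaplan \cite{CFGK19} starts from a Siegel Eisenstein series induced from a Speh representation. A suitable Fourier coefficient of this series is a kernel function on $G\times G$, where $G$ is a split classical group. Ginzburg and Soudry \cite{GS21} lengthened the Speh representation and obtained kernels on $G\times H$, with $H$ larger than $G$. They showed that such a kernel sends cusp forms on $G$ to Eisenstein series on $H$.

Over a $p$-adic field, the kernel becomes a twisted Jacquet module $J_s$. For $H=G$, Gourevitch and Kaplan \cite{GK23} proved a multiplicity one theorem for this module. Hou \cite{Hou} then established the local form of the Ginzburg--Soudry identity for all $H$ and all representations of $G$ of finite length. The difficulty lies in the boundary orbits, which cuspidality no longer removes.

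We give a simpler proof of Hou's theorem. It uses no result from \cite{Hou}, \cite{GS21} or \cite{GK23}. Apart from the basic theory of smooth representations, its only input is the classical formula for the highest derivative of a Speh representation.

\subsection{The main theorem}

Let $F$ be a non-archimedean local field of characteristic zero, with uniformizer $\varpi$ and residue field of order $q_F$. Let $\psi$ be a nontrivial character of $F$. The symbol $\calH_r$ stands either for $\Sp_r(F)$ throughout or for the split group $\SO_r(F)$ throughout. Fix $n,m\ge1$ and $i\ge0$, with $m$ even in the symplectic case, and set
\[
N:=n(m+i),\qquad \bfS:=\calH_{2N},\qquad G:=\calH_m,\qquad H:=\calH_{2ni+m}.
\]
Let $Q_N\subset\bfS$ be the Siegel parabolic subgroup. Let $Q_{ni}\subset H$ be the standard parabolic subgroup with Levi factor $\GL_{ni}\times G$.

Let $\tau$ be an irreducible unitary generic representation of $\GL_n(F)$, with central character $\omega_\tau$. Write $\Delta(\tau,c)$ for its Speh representation of $\GL_{nc}(F)$. For $c=0$ this is the trivial representation of the trivial group. For $s\in\mathbb C$, put
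\[
\rho_s:=\Ind_{Q_N}^{\bfS}\bigl(\Delta(\tau,m+i)|\det|^s\bigr),
\qquad J_s:=J_{U,\psi_U}(\rho_s).
\]
Section~\ref{data} defines the pair $(U,\psi_U)$, the action of $G\times H$ on $J_s$, and an automorphism $\iota$ of $G$. We write $\sigma^\iota(g):=\sigma(g^\iota)$. The group $(G\times H)U$ has an open orbit on $Q_N\backslash\bfS$. The sections supported on this orbit give a submodule $J_{0,s}\subset J_s$, called the open orbit term.

\begin{maintheorem}[{Hou \cite[\S1.1]{Hou}}]\label{main}
For each admissible representation $\sigma$ of $G$ of finite length, there is a finite set $\calB(\tau,\sigma)\subset\mathbb C^\times$ with the following property. If $q_F^{-s}\notin\calB(\tau,\sigma)$, then the inclusion $J_{0,s}\subset J_s$ induces an isomorphism of $H$-modules
\begin{equation}\label{identity}
\Ind_{Q_{ni}}^H\bigl(\Delta(\tau,i)|\det|^s\boxtimes\sigma^\iota\bigr)
\xrightarrow{\ \sim\ }(J_s\otimes\sigma)_G,
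\end{equation}
which is natural in $\sigma$.
\end{maintheorem}

The set $\calB(\tau,\sigma)$ is defined in (\ref{bad}). It agrees with the set in \cite{Hou}; see Remark~\ref{same}. We also recover the two supercuspidal cases in which it is empty (Corollary~\ref{cusp}). Hou's results on the symplectic double cover and on finite fields are not treated here.

\subsection{The method and earlier work}

Hou's proof has four main parts. It discards most double cosets by the matrix calculations of \cite{GS21}. It identifies the open orbit coefficient using the theory of degenerate Whittaker models \cite{GGS17,MW87}. It shows that a unipotent radical of $G$ acts trivially on each boundary coefficient, by root exchanges and an analysis of several auxiliary gradings \cite[Lemma~2.6]{Hou}. Finally, it finds the central characters on these coefficients by two further sequences of root exchanges from \cite{GS22}; see \cite[Theorem~3.8]{Hou}.

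We make two changes. First, all the computations on general linear groups are replaced by Proposition~\ref{recursion}. A graded nilpotent operator $f$ defines a twisted Jacquet module of $\Delta(\tau,c)$. This module is zero if $f^n\ne0$. For the gradings that remain, deleting a Jordan block of size $n$ replaces $\Delta(\tau,c)$ by $\Delta(\tau,c-1)$. On the open orbit we delete $m$ blocks and reach $\Delta(\tau,i)$. On the boundary orbit of index $e$ we delete $m-e$ blocks and reach an ordinary Jacquet module of $\Delta(\tau,i+e)$.

Second, we find the central characters before considering the unipotent radical. Since there are only finitely many of them, the radical acts trivially by a standard contraction argument (Lemma~\ref{contract}). No computation is needed for this step.

Several ingredients are due to others. The description of double cosets by graded Lagrangians follows Cai \cite[\S2.3]{Cai21}, and the index $e$ goes back to Piatetski-Shapiro and Rallis \cite{PSR87}. Lemma~\ref{step} is a root exchange in a single column, phrased in the language of \cite{BZ76}. Related passages between degenerate Whittaker models, derivatives and shorter Speh representations appear in \cite{GGS17}, \cite[\S3]{LM20}, \cite[\S3.2]{CFGK23} and \cite[Lemma~3.2]{Hou}. The open orbit integral is that of \cite{GS21,Hou}. The concluding comparison of central characters is used in \cite{GK23}, and our $\Ext$ argument is dual to \cite[Lemma~4.2]{Hou}.

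\paragraph{Organization.}
Section~\ref{speh} proves the recursion. Section~\ref{orbits} constructs the orbit filtration, and Section~\ref{terms} computes its terms. Section~\ref{final} completes the proof of Theorem~\ref{main}.

\subsection{Notation and conventions}

Representations are smooth, over $\mathbb C$. The functors $\Ind$ and $r_P$ are normalized parabolic induction and the normalized Jacquet functor. Compact induction $\ind$ and the functor $J_{A,\chi}$ of $(A,\chi)$-coinvariants are unnormalized. The functor $J_{A,\chi}$ is exact for unipotent $A$, and $r_P$ preserves finite length.

Put $d:=\lfloor m/2\rfloor$. Put $\epsilon:=1$ in the orthogonal case and $\epsilon:=-1$ in the symplectic case. The stabilizer in $\calH_r$ of an isotropic subspace $E$ has modulus character
\begin{equation}\label{modulus}
p\longmapsto|\det(p|E)|^{\,r-\dim E-\epsilon}.
\end{equation}
In the orthogonal case, two Lagrangians lie in the same special orthogonal orbit exactly when their intersection has even codimension in them. An isometry of determinant $-1$ exchanges the two orbits.

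We use the formalism of $l$-sheaves from \cite[\S\S1, 2 and 5]{BZ76}. Let $X$ be a locally compact, totally disconnected Hausdorff space. A \emph{module over $X$} is a nondegenerate $C_c^\infty(X)$-module $\calM$. Equivalently, it is the space of compactly supported sections of an $l$-sheaf on $X$. For a locally closed subset $Z$, let $\calM(Z)$ be the space of compactly supported sections over $Z$. Write $\calM_x$ for the stalk at $x$ and $\phi_x$ for the germ of $\phi\in\calM$. The module is \emph{$A$-equivariant} if a group $A$ acts compatibly on $X$ and $\calM$, continuously on the first and smoothly on the second. We need four standard facts.

\begin{enumerate}
\item[(S1)] For closed $Z$, the sequence $0\to\calM(X\setminus Z)\to\calM\to\calM(Z)\to0$ is exact. A section whose germs all vanish is zero.

\item[(S2)] A continuous map $p:X\to X'$ makes $\calM$ a module over $X'$, with stalks $\calM(p^{-1}(x'))$. If $\calM$ is $A$-equivariant and $A$ preserves each fibre, then $J_{A,\chi}\calM$ is a module over $X'$ with stalks $J_{A,\chi}\calM(p^{-1}(x'))$.

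\item[(S3)] If $\calM$ is $A$-equivariant and $A$ is transitive on $X$, then $\calM\simeq\ind_{A_x}^A\calM_x$. If moreover $A$ and $A_x$ are unipotent, then
\[
\phi\longmapsto\int_{A_x\backslash A}\chi(a)^{-1}\,(a\phi)_x\,da
\]
induces an isomorphism $J_{A,\chi}\calM\simeq J_{A_x,\chi}\calM_x$. Suppose that $\gamma$ also acts compatibly on $X$ and $\calM$, normalizes $A$, and fixes $x$ and $\chi$. By a change of variables, its action on the left corresponds to $|\det(\Ad\gamma\,|\,\mathfrak a/\mathfrak a_x)|$ times its action on the right. Here $\mathfrak a$ and $\mathfrak a_x$ are the Lie algebras of $A$ and $A_x$.

\item[(S4)] Fourier transformation makes a representation $\rho$ of a vector group $R$ a module over the dual space $R^*$, with stalk $J_{R,\psi\circ\eta}\,\rho$ at $\eta$. For a subspace $R_0\subset R$, we have $J_{R_0,\psi\circ\eta}\,\rho=\rho(\eta+R_0^\perp)$.
\end{enumerate}

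\section{Jacquet modules of Speh representations}\label{speh}

\subsection{Derivatives}

Let $\xi$ be a nonzero linear form on a finite dimensional space $L$. Put $\bar L:=\ker\xi$ and choose $v\in L$ with $\xi(v)=1$. The stabilizer of $\xi$ in $\GL(L)$ is the mirabolic subgroup
\[
P_\xi=R_\xi\rtimes\GL(\bar L),\qquad R_\xi:=\{1+y\otimes\xi:y\in\bar L\}\simeq\bar L,
\]
where $\GL(\bar L)$ fixes $v$. For a representation $\rho$ of $P_\xi$ and $0\ne\eta\in\bar L^*$, put
\[
\Psi\rho:=J_{R_\xi,1}\,\rho,\qquad \Phi\rho:=J_{R_\xi,\psi\circ\eta}\,\rho.
\]
Then $\Psi\rho$ is a representation of $\GL(\bar L)$, and $\Phi\rho$ is a representation of $P_\eta\subset\GL(\bar L)$. If $\bar L=0$, we set $\Phi\rho:=0$. All choices of $\eta$ are conjugate. Hence, by (S1) and (S4), the equality $\Phi\rho=0$ implies that $R_\xi$ acts trivially and $\rho=\Psi\rho$.

The derivatives of a representation $\pi$ of $\GL(L)$ are given by $\Psi\Phi^{k-1}\pi=\pi^{(k)}|\det|^{k/2}$ \cite{BZ77}. For $c\ge1$, the representation $\Delta(\tau,c)$ is irreducible, has central character $\omega_\tau^c$, and satisfies
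\[
\Delta(\tau,c)^{(n)}\simeq\Delta(\tau,c-1)|\det|^{-1/2},\qquad
\Delta(\tau,c)^{(k)}=0\quad(k>n).
\]
The derivative formula goes back to Zelevinsky \cite[Theorem~8.1]{Zel80} and Tadi\'c. For these facts, see \cite[\S2.2 and the proof of Theorem~4]{CFGK23}, together with the Leibniz rule \cite[Lemma~4.5]{BZ77}. Descending induction on $k$ gives $\Phi^k\Delta(\tau,c)=0$ for $k\ge n$. Thus
\begin{equation}\label{highest}
\Phi^n\Delta(\tau,c)=0,\qquad
\Phi^{n-1}\Delta(\tau,c)\simeq\Delta(\tau,c-1)|\det|^{(n-1)/2}.
\end{equation}
In the second formula, the unipotent radical of the mirabolic subgroup acts trivially.

\subsection{Deleting a Jordan block}

Let $L=\bigoplus_kL^k$ be graded by the integers, and let $f$ be an endomorphism of degree one. Let $\mathfrak v_L:=\bigoplus_{k<j}\Hom(L^j,L^k)$. Define a unipotent group and a character by
\[
V_L:=1+\mathfrak v_L,\qquad \psi_f(1+x):=\psi(\tr fx).
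\]
Let $\Gamma(L,f)$ be the group of automorphisms of $L$ that preserve degrees and commute with $f$. It normalizes $V_L$ and fixes $\psi_f$. Put $\delta_L(\gamma):=|\det(\Ad\gamma\,|\,\mathfrak v_L)|$. If $\dim L=nc$, we view $\Delta(\tau,c)$ as a representation of $\GL(L)$ and define the $\Gamma(L,f)$-module
\[
\calC(L,f):=\delta_L^{-1/2}\otimes J_{V_L,\psi_f}\Delta(\tau,c).
\]

\begin{lemma}\label{step}
Let $\xi$ be a linear form on $L$ that vanishes in all degrees except $j$. Assume that $\eta:=\xi\circ f$ is nonzero. Choose $v\in L^j$ with $\xi(v)=1$. Let $\bar f$ be the endomorphism of $\bar L=\ker\xi$ obtained by following $f$ with the projection along $v$. For every representation $\rho$ of $P_\xi$, there is an isomorphism
\[
J_{V_L\cap P_\xi,\,\psi_f}(\rho)\simeq J_{V_{\bar L}\cap P_\eta,\,\psi_{\bar f}}(\Phi\rho).
\]
If $\gamma\in\Gamma(L,f)$ fixes $\xi$ and $v$, then its action on the left corresponds to $|\det(\gamma|\bar L^{\ge j})|^{-1}$ times its action on the right.
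\end{lemma}

\begin{proof}
The form $\eta$ lives in degree $j-1$, so it is nonzero on $\bar L$. We have
\[
V_L\cap P_\xi=R_0\rtimes V_{\bar L},\qquad R_0:=\{1+y\otimes\xi:y\in L^{<j}\}.
\]
The character $\psi_f$ equals $\psi\circ\eta$ on $R_0$ and $\psi_{\bar f}$ on $V_{\bar L}$. By (S4), the left side of the isomorphism is $J_{V_{\bar L},\psi_{\bar f}}\,\rho(Z)$, where $Z:=\eta+(\bar L^{\ge j})^*\subset\bar L^*$.

The map $x\mapsto\eta\circ x$ sends $\mathfrak v_{\bar L}$ onto $(\bar L^{\ge j})^*$. Indeed, choose $w\in L^{j-1}$ with $\eta(w)=1$. Then $w\otimes\lambda$ maps to $\lambda$ for each $\lambda\in(\bar L^{\ge j})^*$. Hence $V_{\bar L}$ is transitive on $Z$. The stabilizer of $\eta$ is $V_{\bar L}\cap P_\eta$, and the stalk at $\eta$ is $\Phi\rho$. Now apply (S3). The quotient $\mathfrak a/\mathfrak a_x$ is $(\bar L^{\ge j})^*$, which gives the stated factor.
\end{proof}

A \emph{chain} in $L$ is a subspace with a basis $v_0,\ldots,v_{n-1}$ such that $v_0\in L^0$ and $v_k=f^kv_0$.

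\begin{proposition}\label{recursion}
Let $\dim L=nc$.
\begin{enumerate}
\item[(i)] If $f^n\ne0$, then $\calC(L,f)=0$.
\item[(ii)] Suppose that $L=L^0\oplus\cdots\oplus L^{n-1}$ and $L=C_1\oplus\cdots\oplus C_r\oplus L'$, where the $C_a$ are chains and $L'$ is graded and stable under $f$. Then
\[
\calC(L,f)\simeq\omega_\tau\boxtimes\cdots\boxtimes\omega_\tau\boxtimes\calC(L',f)
\]
as modules over $(F^\times)^r\times\Gamma(L',f)$. The $a$th copy of $F^\times$ acts on $C_a$ by scalars.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose a homogeneous form $\xi$ with $\xi f^n\ne0$. The module $J_{V_L,\psi_f}\Delta(\tau,c)$ is a quotient of $J_{V_L\cap P_\xi,\psi_f}\Delta(\tau,c)$. In Lemma~\ref{step}, the graded pieces below degree $j$ and the maps between them do not change. Thus $\eta\bar f^{\,k}=\xi f^{k+1}$ on $\bar L$, and we can apply the lemma $n$ times. The result is a twisted Jacquet module of $\Phi^n\Delta(\tau,c)$, which is zero by (\ref{highest}).

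(ii) By induction, we may assume that $r=1$. Let $v_0,\ldots,v_{n-1}$ be the basis of the chain. Let $\xi_0,\ldots,\xi_{n-1}$ be the dual basis, extended by zero on $L'$. Then $\xi_jf=\xi_{j-1}$ for $j\ge1$. Since $\xi_{n-1}$ lives in the top degree, $V_L\subset P_{\xi_{n-1}}$.

Apply Lemma~\ref{step} to $(\xi_j,v_j)$ for $j=n-1,\ldots,1$ in turn. We arrive at the space $L'\oplus Fv_0$, the form $\xi_0$, and the representation $\Phi^{n-1}\Delta(\tau,c)$. Since $\xi_0$ lives in the bottom degree, $V_{L'\oplus Fv_0}\cap P_{\xi_0}=V_{L'}$. For $\gamma\in\Gamma(L',f)$, let $\gamma_k$ be its restriction to the part of $L'$ of degree $k$. The factors from the lemma multiply to $\prod_k|\det\gamma_k|^{-k}$. Formula (\ref{highest}) therefore gives
\[
J_{V_L,\psi_f}\Delta(\tau,c)\simeq
\prod_k|\det\gamma_k|^{(n-1)/2-k}\otimes J_{V_{L'},\psi_f}\Delta(\tau,c-1).
\]
The chain has $n-1-k$ basis vectors above degree $k$ and $k$ basis vectors below it. Hence $\delta_L(\gamma)/\delta_{L'}(\gamma)=\prod_k|\det\gamma_k|^{n-1-2k}$. It follows that $\calC(L,f)\simeq\calC(L',f)$ as $\Gamma(L',f)$-modules.

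The scalar $z$ on the chain is the product of the scalar $z$ on $L$ and the scalar $z^{-1}$ on $L'$. It therefore acts by $\omega_\tau(z)^c\,\omega_\tau(z)^{-(c-1)}=\omega_\tau(z)$.
\end{proof}

\section{The orbit filtration}\label{orbits}

\subsection{The unipotent subgroup and the embedding}\label{data}

We describe the data of \cite[\S2.1]{Hou} in terms of linear algebra. Let $W=F^m$, $Y=F^{2ni+m}$ and $\bfW=F^{2N}$ be the spaces of $G$, $H$ and $\bfS$. Their forms $\langle\ ,\ \rangle$ have antidiagonal matrices. In the symplectic case, the entries are $1$ in the upper half and $-1$ in the lower half. In the orthogonal case they are all $1$, except that the central entry for $Y$ is $-1$ when $m$ is odd. The group $Q_N$ is the stabilizer of the span $L_{\mathrm{st}}$ of the first $N$ basis vectors of $\bfW$. Its Levi factor is identified with $\GL(L_{\mathrm{st}})$.

Cut $\bfW$ into consecutive coordinate blocks
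\[
\bfW=W^{1-n}\oplus\cdots\oplus W^{-1}\oplus(W^0\perp Y)\oplus W^1\oplus\cdots\oplus W^{n-1},
\]
where each $W^k$ is a copy of $F^m$ and $W^0=W$. For even $m$, the space $W$ is spanned by the first $d$ and the last $d$ basis vectors of the middle block, and $Y$ by the others. For odd $m$, the particular identification of the middle block with $W\perp Y$ will not matter. Give $W^k$ degree $k$ and $Y$ degree zero. The form pairs degree $k$ with degree $-k$. We embed $G\times H$ in $\bfS$ by letting $(g,h)$ act by $g$ on each $W^k$ with $k\le0$, by $h$ on $Y$, and dually on $W^{>0}$.

Let $U$ be the group of $u\in\bfS$ such that $u-1$ strictly lowers degrees. Let $f_-$ be the identity map $W^k\to W^{k+1}$ for $k<0$, extended by zero in degrees $\ge0$. Then
\[
\psi_U(u):=\psi\bigl(\tr f_-(u-1)\bigr).
\]
Put $f:=f_--f_-^*$, where the star denotes the adjoint. This operator is skew-adjoint of degree one and commutes with $G\times H$. It kills $Y$ and maps $W^k$ bijectively onto $W^{k+1}$ for $1-n\le k<n-1$. The component $x$ of degree $-1$ of an element $u\in U$ is skew-adjoint, so
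\begin{equation}\label{psiU}
\psi_U(u)=\psi\bigl(\tfrac12\tr fx\bigr).
\end{equation}

Write $Y=Y^+\oplus W'\oplus Y^-$ in blocks of sizes $ni,m,ni$. Then $Q_{ni}$ is the stabilizer of $Y^+$. Define $m\times m$ matrices $T$ and $K$ by
\[
\begin{aligned}
T&:=\begin{pmatrix}0&I_d\\-\epsilon I_d&0\end{pmatrix},& K&:=I_m &&(m\text{ even}),\\
T&:=\begin{pmatrix}0&0&\zeta I_d\\0&1&0\\-\zeta I_d&0&0\end{pmatrix},& K&:=\diag(I_d,1,-I_d) &&(m\text{ odd}),
\end{aligned}
\]
where $\zeta:=(-1)^{n-1}$. The matrix $T$ is called $J_0$ in \cite{Hou}. As a map $W\to W'$, it multiplies the form by $-1$. For $a\in\GL_{ni}$ and $b\in G$, the Levi element $\bfm(a,b)\in Q_{ni}$ acts by $a$ on $Y^+$ and by $KbK^{-1}$ on $W'$. Finally,
\[
b^\iota:=T^{-1}KbK^{-1}T.
\]

\subsection{Lagrangians and stalks}

Identify $Q_N\backslash\bfS$ with the $\bfS$-orbit $\calX$ of $L_{\mathrm{st}}$. Then $\rho_s$ is an $\bfS$-equivariant module over $\calX$. By (\ref{modulus}), the stabilizer of $L\in\calX$ acts on the stalk at $L$ through $\GL(L)$, by
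\begin{equation}\label{rhostalk}
\Delta(\tau,m+i)|\det|^{s+(N-\epsilon)/2}.
\end{equation}
For a Lagrangian $\ell$ of $W\perp Y$, put $L_\ell:=\ell\oplus W^{>0}$. This is a graded Lagrangian of $\bfW$, stable under $f$. Let $\Lambda:=\{\ell:L_\ell\in\calX\}$. It is a single orbit of the classical group of $W\perp Y$.

\begin{proposition}\label{stalks}
The space $J_s$ is a $G\times H$-equivariant module over $\Lambda$. The stabilizer of $\ell\in\Lambda$ acts on $L_\ell$ by elements of $\Gamma(L_\ell,f)$. As a module over this stabilizer,
\[
(J_s)_\ell\simeq|\det(\,\cdot\,|\ell)|^{s+(ni+m-\epsilon)/2}\otimes\calC(L_\ell,f).
\]
\end{proposition}

\begin{proof}
Let $M\subset\bfS$ be the subgroup preserving the grading, so that $P:=MU$ is parabolic. By the Bruhat decomposition, $P$ has finitely many orbits on $\calX$, and each contains a Lagrangian spanned by basis vectors. Hence every $U$-orbit contains a graded Lagrangian $L$, which is an $M$-translate of a coordinate Lagrangian. In particular, $L$ has a graded Lagrangian complement.

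Let $\gr$ denote passage to the associated graded subspace for the filtration $\bfW^{\le k}$. For graded $L$ and $u\in U$, we have $\gr(uL)=L$. Thus, on each $P$-orbit $\mathcal O$, the map $\gr$ is continuous and its fibres are the $U$-orbits. By (S2) and (S3), $J_{U,\psi_U}\,\rho_s(\mathcal O)$ is a module over the set of graded $L\in\mathcal O$, with stalks
\begin{equation}\label{gradedstalk}
J_{U_L,\psi_U}\bigl((\rho_s)_L\bigr).
\end{equation}

Suppose that $fL\not\subset L$. Since $L=L^\perp$, there are homogeneous $a,b\in L$ with $\langle fa,b\rangle\ne0$. The operator $x(v):=\langle v,a\rangle b-\epsilon\langle v,b\rangle a$ is skew-adjoint of degree $-1$. It kills $L$ and has image in $L$. Hence $1+Fx$ is a subgroup of $U_L$ acting trivially on $(\rho_s)_L$. The character $\psi_U$ is nontrivial on this subgroup, since $\tr fx=-2\epsilon\langle fa,b\rangle$. So (\ref{gradedstalk}) vanishes.

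Suppose next that $fL\subset L$. The restriction map $U_L\to V_L$ is onto, because $L$ has a graded Lagrangian complement. If $x$ is skew-adjoint and preserves $L$, then $fx$ has the same trace on $L$ and on $\bfW/L\simeq L^*$. Thus (\ref{psiU}) gives $\psi_U(u)=\psi_f(u|L)$ for $u\in U_L$. The space (\ref{gradedstalk}) is therefore $J_{V_L,\psi_f}\Delta(\tau,m+i)$. The operator $f^n$ is injective on each $W^k$ with $k<0$. By Proposition~\ref{recursion}(i), the space (\ref{gradedstalk}) vanishes unless $L\subset\bfW^{\ge0}$. In that case $L=L^\perp\supset W^{>0}$, so $L=L_\ell$ for some $\ell\in\Lambda$.

The $L_\ell$ are the graded points of the open $P$-orbit $\Omega:=\{L\in\calX:L\cap W^{<0}=0\}$. All other $P$-orbits contribute zero. By (S1) and exactness, $J_s=J_{U,\psi_U}\,\rho_s(\Omega)$, which is a module over $\Lambda$.

It remains to compute the action of an element $\gamma\in G\times H$ fixing $\ell$. Put $L:=L_\ell$ and $D:=|\det(\gamma|\ell)|$. The determinant of $\gamma$ on each $W^k$ is one, so $|\det(\gamma|L)|=D$ and $\delta_L(\gamma)=D^{m(n-1)}$. The map $x\mapsto\langle x\,\cdot\,,\cdot\,\rangle$ identifies $\mathfrak u/\mathfrak u_L$ with the $(-\epsilon)$-symmetric forms on $L$ that vanish on $\ell\times\ell$. This space is dual to the sum of $\ell\otimes W^{>0}$ and a symmetric or exterior square of $W^{>0}$. The factor in (S3) is therefore $D^{-m(n-1)}$. Combining this with (\ref{rhostalk}) and the normalization of $\calC(L,f)$, we find that the exponent of $D$ is
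\[
s+\frac{N-\epsilon}2-m(n-1)+\frac{m(n-1)}2=s+\frac{ni+m-\epsilon}2.\qedhere
\]
\end{proof}

For $0\le e\le d$, put
\[
\Lambda_e:=\{\ell\in\Lambda:\dim(\ell\cap W)=e\},\qquad J_{e,s}:=J_s(\Lambda_e).
\]
The sets $\Lambda_0\cup\cdots\cup\Lambda_e$ are open. By (S1), $J_s$ has a $G\times H$-stable filtration with successive quotients $J_{0,s},\ldots,J_{d,s}$, beginning with the submodule $J_{0,s}$. We shall see that $\Lambda_0$ is a single orbit, so $J_{0,s}$ is the open orbit term.

Let $\ell\in\Lambda_e$ and $E:=\ell\cap W$. A vector of $W$ is orthogonal to $\ell$ exactly when it lies in $E$. Hence the projection $\ell\to W$ has image $E^\perp$. Its kernel is $\ell\cap Y$, so
\begin{equation}\label{dimension}
\dim(\ell\cap Y)=(ni+m)-(m-e)=ni+e.
\end{equation}

\section{The orbit contributions}\label{terms}

\begin{lemma}\label{contract}
Let $R$ be a unipotent group and $t$ an automorphism of $R$. Assume that the groups $t^k(R_0)$, $k\in\mathbb Z$, cover $R$ for every open subgroup $R_0$. If $t$ is annihilated by a nonzero polynomial on a representation of $R\rtimes t^{\mathbb Z}$, then $R$ acts trivially.
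\end{lemma}

\begin{proof}
For each vector $v$, the vectors $t^kv$ with $k\in\mathbb Z$ span a finite dimensional space. Some open subgroup $R_0$ fixes this space pointwise. Then every $t^k(R_0)$ fixes $v$.
\end{proof}

The hypothesis on $t$ holds for the unipotent radical of the stabilizer of an isotropic subspace, with $t$ the central Levi element acting by $\varpi$ on that subspace.

\subsection{The open orbit}

\begin{proposition}\label{open}
For every representation $\sigma$ of $G$ and every $s$, there is an isomorphism of $H$-modules, natural in $\sigma$,
\[
(J_{0,s}\otimes\sigma)_G\simeq\Ind_{Q_{ni}}^H\bigl(\Delta(\tau,i)|\det|^s\boxtimes\sigma^\iota\bigr).
\]
\end{proposition}

\begin{proof}
By (\ref{dimension}), the map $\ell\mapsto\ell\cap Y$ sends $\Lambda_0$ to the set of isotropic subspaces of $Y$ of dimension $ni$. Since $2ni<\dim Y$, this set is $H/Q_{ni}$. A point of the fibre over $Y^+$ is the sum of $Y^+$ and the graph of an isomorphism $W\to W'$ that multiplies the form by $-1$. The isometry group of $W$ permutes these graphs simply transitively. Therefore $G$ is simply transitive on the fibre.

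One point of this fibre is
\[
\ell_0:=Y^+\oplus\{w\pm Tw:w\in W\},
\]
for a suitable sign. Only the orthogonal case needs checking. If $m$ is even, then $L_{\ell_0}\cap L_{\mathrm{st}}=Y^+$ has even codimension $nm$ in $L_{\mathrm{st}}$, so either sign works. If $m$ is odd, the two signs are exchanged by the isometry $-1$ of $W$. It has determinant $-1$, so exactly one sign works. In all cases, the stabilizer of $\ell_0$ consists of the pairs
\[
(b^\iota,\ \bfm(a,b)u),\qquad a\in\GL_{ni},\quad b\in G,
\]
with $u$ in the unipotent radical of $Q_{ni}$.

We compute the stalk at $\ell_0$. We have $L_{\ell_0}=C\oplus Y^+$, where $C$ is the sum of the graph and $W^{>0}$. A basis of the graph generates $m$ chains with direct sum $C$. Proposition~\ref{recursion}(ii) gives
\[
\calC(L_{\ell_0},f)\simeq\calC(Y^+,0)=\Delta(\tau,i)
\]
as modules over $\GL(Y^+)$. The group $\Gamma(C,f)\simeq\GL(W)$ commutes with $\GL(Y^+)$. By Schur's lemma it acts through a character, so $\SL(W)$ acts trivially. The pair $(b^\iota,\bfm(1,b))$ acts on $L_{\ell_0}$ as $b^\iota\in\SL(W)$, and hence acts trivially on the stalk. The element $\bfm(\varpi I,1)$ acts by a scalar, so $u$ acts trivially by Lemma~\ref{contract}. By Proposition~\ref{stalks} and (\ref{modulus}), the stabilizer acts on $(J_s)_{\ell_0}$ through $a$, by the representation
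\[
\pi_s:=\Delta(\tau,i)|\det|^s\,\delta_{Q_{ni}}^{1/2}.
\]

By (S2), $(J_{0,s}\otimes\sigma)_G$ is an $H$-equivariant module over $H/Q_{ni}$. By (S3), its stalk at $Y^+$ is $(C_c^\infty(G)\otimes\pi_s\otimes\sigma)_G$. Uniqueness of Haar measure identifies this space with $\pi_s\otimes\sigma$, through
\[
\phi\otimes v\longmapsto\int_G(g\phi)_{\ell_0}\otimes\sigma(g)v\,dg.
\]
For $p=\bfm(a,b)u\in Q_{ni}$, we have $(gp\phi)_{\ell_0}=\pi_s(a)\bigl((b^\iota)^{-1}g\phi\bigr)_{\ell_0}$. Substituting $g\mapsto b^\iota g$ shows that $p$ acts by $\pi_s(a)\otimes\sigma(b^\iota)$. The proposition now follows from (S3), applied to $H/Q_{ni}$.
\end{proof}

\subsection{The boundary orbits}

Fix $1\le e\le d$. Consider the normalized Jacquet module of $\Delta(\tau,i+e)$ along the standard parabolic subgroup with Levi factor $\GL_{ni+e}\times\GL_{(n-1)e}$. Let $V_e\subset\GL_{(n-1)e}$ be the upper block unipotent group with $n-1$ blocks of size $e$. Let $\psi_e(v):=\psi(\sum_j\tr v_{j,j+1})$ be its standard character. Among the composition factors $\pi_1\boxtimes\pi_2$ of the Jacquet module, keep those with $J_{V_e,\psi_e}\pi_2\ne0$. Let $\theta_1,\ldots,\theta_r$ be the central characters of the resulting $\pi_2$, listed with multiplicity. For $n=1$, the list consists of the trivial character. Put
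\begin{equation}\label{chi}
\chi_{e,j}:=\omega_\tau^e\,\theta_j^{-1}\,|\cdot|^{e(s+(ni+e)/2)},\qquad 1\le j\le r.
\end{equation}

For an isotropic subspace $E\subset W$ of dimension $e$, choose a Witt decomposition $W=E\oplus W_E\oplus E'$. Let $P_E\subset G$ be the stabilizer of $E$, and let $M_E$ be the Levi factor preserving the decomposition. For $z\in F^\times$, let $t_E(z)$ act on the three summands by $z$, $1$ and $z^{-1}$. It is central in $M_E$. The group $G$ has at most two orbits on the set of such $E$, and each orbit is open and closed.

\begin{proposition}\label{boundary}
As a $G$-module, $J_{e,s}\simeq\bigoplus_E\Ind_{P_E}^G\calN_E$, where $E$ runs over representatives of these orbits. Here $\calN_E$ is a representation of $M_E$ on which
\begin{equation}\label{annihilate}
\prod_{j=1}^r\bigl(t_E(z_j)-\chi_{e,j}(z_j)\bigr)=0
\qquad\text{for all }z_1,\ldots,z_r\in F^\times.
\end{equation}
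\end{proposition}

\begin{proof}
Put $\Lambda_E:=\{\ell\in\Lambda:\ell\cap W=E\}$ and $\calN_E:=\delta_{P_E}^{-1/2}\otimes J_s(\Lambda_E)$. This is a representation of $P_E$. Applying (S2) and (S3) to the map $\ell\mapsto\ell\cap W$ gives
\[
J_{e,s}\simeq\bigoplus_E\ind_{P_E}^G\bigl(\delta_{P_E}^{1/2}\otimes\calN_E\bigr).
\]
It suffices to prove (\ref{annihilate}). Taking all $z_j=\varpi$ and using Lemma~\ref{contract} will then show that the unipotent radical of $P_E$ acts trivially on $\calN_E$.

Let $\ell\in\Lambda_E$. Since $E\subset\ell\subset E^\perp\oplus Y$, we can write
\[
\ell=E\oplus\ell'\oplus(\ell\cap Y),
\]
where $\ell'\subset W_E\oplus Y$ projects isomorphically onto $W_E$. The element $t_E(z)$ acts by $z$ on $E$ and trivially on the other two summands. Thus it fixes every point of $\Lambda_E$. By (S1), we may check (\ref{annihilate}) on each stalk.

A basis of $E$ and a basis of $\ell'$ together generate $m-e$ independent chains in $L_\ell$. Their sum has the graded $f$-stable complement
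\[
L':=(\ell\cap Y)\oplus L'',\qquad L'':=fE'\oplus\cdots\oplus f^{n-1}E'.
\]
By (\ref{dimension}), the two summands of $L'$ have dimensions $ni+e$ and $(n-1)e$. The element $t_E(z)$ acts by $z$ on the $e$ chains coming from $E$, and by $z^{-1}$ on $L''$. It acts trivially on the other chains and on $\ell\cap Y$. By Proposition~\ref{recursion}(ii), its action on $\calC(L_\ell,f)$ is $\omega_\tau(z)^e$ times the action on $\calC(L',f)$ of the scalar $z^{-1}$ on $L''$.

We have $V_{L'}=R\rtimes V_{L''}$, where $R$ is the unipotent radical of the stabilizer of $\ell\cap Y$ in $\GL(L')$. Since $f$ kills $\ell\cap Y$, the character $\psi_f$ is trivial on $R$. The pair $(V_{L''},\psi_f)$ is $(V_e,\psi_e)$. On scalars on $L''$, the character $\delta_{L'}$ is the modulus character of that stabilizer. Hence $\calC(L',f)$ is obtained by applying $J_{V_e,\psi_e}$ to the normalized Jacquet module of $\Delta(\tau,i+e)$ considered above. By exactness, it has a filtration with $r$ nonzero quotients. The scalar $z^{-1}$ on $L''$ acts on them by $\theta_1(z)^{-1},\ldots,\theta_r(z)^{-1}$.

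The determinant factor in Proposition~\ref{stalks} is $|z|^{e(s+(ni+m-\epsilon)/2)}$. By (\ref{modulus}), the factor $\delta_{P_E}^{-1/2}$ is $|z|^{-e(m-e-\epsilon)/2}$. Their product is $|z|^{e(s+(ni+e)/2)}$. So each stalk of $\calN_E$ has a filtration on whose quotients $t_E$ acts by $\chi_{e,1},\ldots,\chi_{e,r}$. This proves (\ref{annihilate}).
\end{proof}

\section{The local identity}\label{final}

Let $\sigma$ be an admissible representation of $G$ of finite length. Let $\Xi_e(\sigma)$ be the set of characters by which $t_E$ acts on the irreducible subquotients of $r_{P_E}(\sigma)$, as $E$ runs over the isotropic subspaces of dimension $e$. This set is finite. Define
\begin{equation}\label{bad}
\calB(\tau,\sigma):=\bigl\{q_F^{-s}:\ \mu\chi_{e,j}=1
\text{ for some }1\le e\le d,\text{ some }j,\text{ and some }\mu\in\Xi_e(\sigma)\bigr\}.
\end{equation}
The characters (\ref{chi}) depend on $s$ only through $q_F^{-s}$. Evaluating $\mu\chi_{e,j}=1$ at $\varpi$ determines $(q_F^{-s})^e$. Hence $\calB(\tau,\sigma)$ is finite.

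\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $q_F^{-s}\notin\calB(\tau,\sigma)$. By Proposition~\ref{open}, we must show that the $H$-map $(J_{0,s}\otimes\sigma)_G\to(J_s\otimes\sigma)_G$ is bijective. For this purpose we may forget the action of $H$. The linear dual of the map is the restriction
\[
\Hom_G(\sigma,J_s^\vee)\longrightarrow\Hom_G(\sigma,J_{0,s}^\vee),
\]
where $\vee$ denotes the smooth dual for $G$. Smooth duality is exact. By the long exact sequences of the orbit filtration, it is enough to show that $\Ext_G^k(\sigma,J_{e,s}^\vee)=0$ for $e\ge1$ and all $k\ge0$.

Parabolic induction commutes with smooth duals. It is right adjoint to the Jacquet functor, and both functors are exact \cite[Proposition~2.3]{BZ77}. Proposition~\ref{boundary} therefore gives
\[
\Ext_G^k(\sigma,J_{e,s}^\vee)\simeq\bigoplus_E\Ext_{M_E}^k\bigl(r_{P_E}(\sigma),\calN_E^\vee\bigr).
\]
Let $\pi$ be an irreducible subquotient of $r_{P_E}(\sigma)$, and let $t_E$ act on it by $\mu$. For each $j$, choose $z_j$ with $\mu(z_j)\chi_{e,j}(z_j)\ne1$. The element
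\[
\prod_{j=1}^r\bigl(t_E(z_j)^{-1}-\chi_{e,j}(z_j)\bigr)
\]
of the group algebra of the center of $M_E$ acts on $\pi$ by a nonzero scalar. It kills $\calN_E^\vee$ by (\ref{annihilate}). A central element acts on $\Ext_{M_E}^k(\pi,\calN_E^\vee)$ in the same way through either argument, so this group is zero. Since $r_{P_E}(\sigma)$ has finite length, the required vanishing follows.
\end{proof}

\begin{corollary}\label{cusp}
The map (\ref{identity}) is an isomorphism for every $s$ in each of the following cases.
\begin{enumerate}
\item[(i)] The representation $\sigma$ is irreducible and supercuspidal, and $G\ne\SO_2$.
\item[(ii)] The representation $\tau$ is supercuspidal, $n>d$, and $\sigma$ is any smooth representation.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), every $P_E$ with $E\ne0$ is proper. So the sets $\Xi_e(\sigma)$ are empty.

In case (ii), the cuspidal support of $\Delta(\tau,i+e)$ consists of twists of $\tau$. For $1\le e\le d$, the block size $ni+e$ is not divisible by $n$. The Jacquet module defining the $\theta_j$ is therefore zero, and $r=0$. Now (\ref{annihilate}) says that $\calN_E=0$. Thus $J_s=J_{0,s}$, and Proposition~\ref{open} applies.
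\end{proof}

\begin{remark}\label{same}
The proof of Proposition~\ref{boundary} shows that the $\chi_{e,j}$ are exactly the characters by which $t_E$ acts on subquotients of the normalized stalk. This stalk is the coefficient $\mathcal E_{e,s}$ of \cite{Hou}, and the set \cite[(4.5)]{Hou} is defined from the same characters. The two exceptional sets are therefore equal. For example, let $G=\Sp_2$, $n=1$ and $i=0$, and let $\tau$ and $\sigma$ be trivial. Then $\mu=|\cdot|^{-1}$ and $\chi_{1,1}=|\cdot|^{s+1/2}$, so $\calB(\tau,\sigma)=\{q_F^{-1/2}\}$. Hou shows that the identity fails at this parameter \cite[Remark~4.6]{Hou}.
\end{remark}

\begin{thebibliography}{CFGK23}

\bibitem[BZ76]{BZ76}
I.~N. Bernstein and A.~V. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no.~3, 1--68.

\bibitem[BZ77]{BZ77}
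I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 441--472.

\bibitem[Cai21]{Cai21}
Y.~Cai, \emph{Twisted doubling integrals for classical groups}, Math. Z. \textbf{297} (2021); arXiv:1908.10298.

\bibitem[CFGK19]{CFGK19}
Y.~Cai, S.~Friedberg, D.~Ginzburg and E.~Kaplan, \emph{Doubling constructions and tensor product $L$-functions: the linear case}, Invent. Math. \textbf{217} (2019); arXiv:1710.00905.

\bibitem[CFGK23]{CFGK23}
Y.~Cai, S.~Friedberg, D.~Gourevitch and E.~Kaplan, \emph{The generalized doubling method: $(k,c)$ models}, Proc. Amer. Math. Soc. \textbf{151} (2023); arXiv:2109.11309.

\bibitem[GS21]{GS21}
D.~Ginzburg and D.~Soudry, \emph{Two identities relating Eisenstein series on classical groups}, J. Number Theory \textbf{221} (2021); arXiv:1808.01572.

\bibitem[GS22]{GS22}
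D.~Ginzburg and D.~Soudry, \emph{Double descent in classical groups}, J. Number Theory \textbf{235} (2022); arXiv:2008.02462.

\bibitem[GGS17]{GGS17}
R.~Gomez, D.~Gourevitch and S.~Sahi, \emph{Generalized and degenerate Whittaker models}, Compos. Math. \textbf{153} (2017); arXiv:1502.06483.

\bibitem[GK23]{GK23}
D.~Gourevitch and E.~Kaplan, \emph{Multiplicity one theorems for the generalized doubling method}, with an appendix by A.~Aizenbud and D.~Gourevitch, J. Eur. Math. Soc. \textbf{25} (2023); arXiv:1909.08382.

\bibitem[Hou26]{Hou}
A.~X. Hou, \emph{Twisted Jacquet modules and induction from Speh representations}, preprint (2026), arXiv:2610.12221.

\bibitem[LM20]{LM20}
E.~Lapid and Z.~Mao, \emph{Local Rankin--Selberg integrals for Speh representations}, Compos. Math. \textbf{156} (2020); arXiv:1806.10528.

\bibitem[MW87]{MW87}
C.~M{\oe}glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. \textbf{196} (1987), 427--452.

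\bibitem[PSR87]{PSR87}
I.~Piatetski-Shapiro and S.~Rallis, \emph{$L$-functions for the classical groups}, in: Explicit constructions of automorphic $L$-functions, Lecture Notes in Math. \textbf{1254}, Springer, 1987.

\bibitem[Zel80]{Zel80}
A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. II}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
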